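# Dirac operators on thin ends: an optimal volume bound, lower Ricci bounds, and a sharp curvature threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballmann, Brüning and Carron proved three theorems on non-parabolicity at infinity, and hence on finiteness of the $L^2$-kernel, for Dirac operators. We strengthen each of them. On pinched negatively curved manifolds, we bound the dimension of the kernel linearly by the volume, with optimal dependence on the bundle. For geometric Dirac operators on thin ends, we remove straightness and replace two-sided curvature bounds by lower bounds on the Ricci and Weitzenböck curvatures. For arbitrary Dirac bundles on cusps, we find the exact admissible growth of the bundle curvature.

## 1. Introduction

Let $M$ be a complete connected Riemannian manifold of dimension $m\ge2$. Let $E$ be a Dirac bundle over $M$, with curvature $R^E$, Dirac operator $D$, and Weitzenböck formula $D^2=\nabla^*\nabla+K^E$.

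The operator $D$ is *non-parabolic at infinity* if there is a compact set $Z$ such that, for each relatively compact open set $\Omega$,
$$\|\sigma\|_{L^2(\Omega)}\le C_\Omega\|D\sigma\|_{L^2(M)}\qquad\text{for all }\sigma\in C_c^\infty(M\setminus Z,E).$$
Carron [Ca] showed that $D$ then extends to a Fredholm operator $D_{\rm ext}:W\to L^2$. Here $W$ is a completion of $C_c^\infty(M,E)$ that embeds continuously in $H^1_{\rm loc}$. The kernel of $D_{\rm ext}$ contains the $L^2$-kernel of $D$.

### Previous results

Lott [Lo] proved that the space of $L^2$-harmonic forms is finite-dimensional if the sectional curvature is bounded and the ends are sufficiently close to rays.

Ballmann, Brüning and Carron [BBC] call the ends *straight* if the gradient flow of a $C^2$ distance function identifies them with $[0,\infty)\times N$, with $N$ compact and metric $dt^2+g_t$. They assume that the curvatures of $M$ and $E$ and the second fundamental forms of the cross sections are bounded. They prove non-parabolicity at infinity in three cases (their Theorems 1.7, 1.13 and 1.14):

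* **(I)** $M$ has finite volume and pinched negative curvature.
* **(II)** The ends are straight, the cross sections have sufficiently small diameter, and $E$ is *geometric*. This means that $E$ and its connection are associated to $M$ by a unitary representation $\beta$ of $\mathsf G=\mathrm O(m)$, $\mathrm{SO}(m)$ or $\mathrm{Spin}(m)$.
* **(III)** The ends are straight and $g_t\le Ce^{-c(t-s)}g_s$ for $s\le t$, with $c>0$.

To my knowledge these are the best general results. Other index theorems on cusps, such as [Va, HW], prescribe a model metric.

In negative curvature, bounds in terms of the volume are known for Betti numbers (Gromov, see [BGS]) and for the number of small eigenvalues of the Laplacian on functions [BCD, BP]. For $L^2$-harmonic forms, there are bounds on hyperbolic manifolds [DS] and a topological interpretation under strong pinching [Ye]. These results do not bound the kernel of a general Dirac operator in (I).

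### New results

**Theorem 1.** *Let $m\ge3$. Suppose that $M$ has finite volume, $-1\le\sec\le-a^2<0$, and $|R^E|\le\Lambda$. Then*
$$\dim\ker_{L^2}D\le\dim\ker D_{\rm ext}\le C(m,a)\,\operatorname{rank}(E)\,(1+\Lambda)^{m/2}\operatorname{vol}(M).$$
*For every bounded endomorphism field $V$ of $E$,*
$$\dim\ker_{L^2}(D+V)\le C(m,a)\,\operatorname{rank}(E)\,(1+\Lambda+\|V\|_\infty^2)^{m/2}\operatorname{vol}(M).$$

Closed manifolds are allowed. The constant does not depend on the injectivity radius, the shapes of the cusps, or the holonomy of $E$.

For even $m$, the dependence on rank, curvature and volume is optimal. To see this, apply Riemann–Roch on a closed complex hyperbolic manifold to the Dolbeault operator twisted by copies of a high power of the canonical bundle.

Theorem 1 also bounds the extended and $L^2$-indices of [BBC]. It shows that each $L^2$-eigenvalue $e$ of the Hodge Laplacian, embedded or not, has multiplicity at most $C(m,a)(1+e)^{m/2}\operatorname{vol}(M)$.

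For the next result, let $M_0$ be a nonempty compact set whose complement has finitely many components, and put $t=d(\cdot,M_0)$. For an unbounded component $U$ of $M\setminus M_0$, put $N_s=U\cap\{t=s\}$. Diameters are measured in $M$.

**Theorem 2.** *Given $m$, $\beta$ and $\nu>0$, there is $\varepsilon>0$ with the following property. Let $E$ be geometric, associated to $\beta$. Suppose that for each $U$ there is a $1$-Lipschitz function $r$ such that, for all large $s$ and all $x\in N_s$, we have $0<r(s)\le s/2$ and:*

1. *$\operatorname{Ric}\ge-(m-1)r(s)^{-2}$ on $B(x,r(s))$, and $K^E_x\ge-r(s)^{-2}$;*
2. *$\operatorname{diam}N_s\le\varepsilon r(s)$;*
3. *in the universal cover of $B(x,r(s))$, the ball of radius $r(s)$ about a lift of $x$ has volume at least $\nu r(s)^m$.*

*Then $D$ is non-parabolic at infinity. If each end has a neighbourhood homeomorphic to $N\times(0,\infty)$ with $N$ closed and aspherical, then condition 3 can be omitted, and $\varepsilon=\varepsilon(m,\beta)$.*

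Condition 3 is the bounded covering geometry condition of [HKRX]. In (II) and in Lott's theorem the cross sections are infranilmanifolds, hence aspherical, so both are cases with constant $r$. Our $\varepsilon$ depends on $\beta$. So does a constant in the last step of the proof of (II), although the statement in [BBC] does not record this.

For spinors, $K^E=\operatorname{scal}/4$. Thus the spin Dirac operator on a manifold with aspherical ends is non-parabolic at infinity as soon as $\operatorname{Ric}$ is bounded below and $\operatorname{diam}N_s\to0$. The same holds if $\operatorname{Ric}\ge-Ct^{-2}$ and $\operatorname{diam}N_s=o(s)$.

**Theorem 3.** *Let the ends be straight, with no uniform bounds on curvatures or second fundamental forms. Suppose that on each end there are a constant $C_1$ and a positive $C^1$ function $\varphi$, with $\varphi'\to0$, such that*
$$\varphi(t)^{-2}g_t\le C_1^2\,\varphi(s)^{-2}g_s\qquad(s\le t).$$

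*(a) Put $\Lambda(t)=\max_{N_t}|R^E|$. If $\int^\infty\varphi\Lambda\,dt<\infty$ and $\varphi^2\Lambda\to0$ on each end, then $D$ is non-parabolic at infinity.*

*(b) Let $\varphi>0$ and $\Lambda_0\ge0$ be smooth, with $\varphi'\to0$ and $\int^\infty\varphi\Lambda_0\,dt=\infty$. On the end $dt^2+\varphi^2g_{\mathbb T}$, with $\mathbb T$ a flat torus, there is a Hermitian line bundle with curvature of norm $\Lambda_0(t)$ such that the twisted spin Dirac operator fails to be non-parabolic at infinity.*

Case (III) is the case of exponential $\varphi$ and bounded $\Lambda$. In case (I), with $\sec\le-a^2$, we can take $\varphi=e^{-at}$. Boundedness of $R^E$ can then be replaced by $|R^E|=O(\Lambda_0(t))$, for any nondecreasing $\Lambda_0\ge1$ with
$$\int^\infty e^{-at}\Lambda_0(t)\,dt<\infty .$$
Monotonicity makes the condition $\varphi^2\Lambda\to0$ automatic here. By (b), this integral condition is exact on hyperbolic cusps. Taking $\varphi=1/t$ and $\Lambda_0=1$ in (b) shows that Theorem 2 fails for general Dirac bundles of bounded curvature.

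The separation of low and high energies comes from [Lo, BBC], and the use of an exponential weight between them comes from [BBC]. We implement these ideas on balls, without separating variables. This is possible because the error term in the weighted Bochner formula is symmetric, and stays symmetric after localization.

## 2. A local splitting lemma

In Sections 2 and 3, $C$ denotes constants depending only on $m$. Bundle maps carry the operator norm.

Fix $x\in M$ and $\rho>0$ with $\operatorname{Ric}\ge-(m-1)\rho^{-2}$ on $B(x,100\rho)$. Put $B=B(x,\rho)$ and $B^*=B(x,10\rho)$, and write $\|\cdot\|_B$ for the $L^2$-norm on $B$.

**Definition.** A smooth section $\sigma$ is *$(\kappa,\eta)$-split at $(x,\rho)$* if there is a Lipschitz section $u$ over $B$ with
$$\rho\|\nabla u\|_B\le\kappa\eta\|\sigma\|_{B^*},\qquad \|\sigma-u\|_B\le\kappa\big(\rho\|\nabla\sigma\|_{B^*}+\eta\|\sigma\|_{B^*}\big).$$

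For the rest of this section, rescale so that $\rho=1$. Let $X$ be a normal covering of a connected open set containing $B(x,100)$, with deck group $\Gamma$. Fix a lift $\tilde x$ of $x$ and put $\tilde B_R=B(\tilde x,R)$. We identify sections downstairs with $\Gamma$-invariant sections on $X$. Let $\|\cdot\|_{p,R}$ be the $L^p$-norm on $\tilde B_R$ for the measure $d\mathrm{vol}/\operatorname{vol}(\tilde B_{10})$.

We use Bishop–Gromov volume doubling and the Poincaré inequality [Bu]:
$$\|F-\operatorname{mean}_{\tilde B_R}F\|_{p,R}\le C\|dF\|_{p,R}\qquad(p=1,2;\ R=2,10).\tag{2.1}$$
This holds for $F$ with values in a Hermitian space of any dimension: apply the scalar inequality to $\operatorname{Re}\langle F,\xi\rangle$ and average over Gaussian $\xi$. With Kato's inequality, it gives for sections $\tau$
$$\|\tau\|_{2,R}\le C\|\tau\|_{1,R}+C\|\nabla\tau\|_{2,R}.\tag{2.2}$$

Let $n$ be the number of points of $\Gamma\tilde x$ in $\tilde B_1$. By doubling, $\tilde B_{20}$ contains at most $Cn$ such points. Hence each point of $B$ has at least $n$ lifts in $\tilde B_2$, and each point has at most $Cn$ lifts in $\tilde B_{10}$. For functions $F\ge0$ downstairs, it follows that
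$$n\int_BF\le\int_{\tilde B_2}F,\qquad \int_{\tilde B_{10}}F\le Cn\int_{B^*}F.\tag{2.3}$$

Put $S=\{\gamma\in\Gamma:d(\tilde x,\gamma\tilde x)\le6\}$. Choose a $1$-Lipschitz function $\chi:X\to[0,1]$ that equals $1$ on $\tilde B_3$ and vanishes outside $\tilde B_4$. On $\Gamma\tilde B_2$ define
$$p_\gamma=\frac{\chi\circ\gamma^{-1}}{\sum_{\gamma'}\chi\circ\gamma'^{-1}}.$$
The denominator is at least $n$, and $|S|\le Cn$. So on $\tilde B_2$,
$$\sum_\gamma p_\gamma=1,\qquad p_\gamma=0\ \text{ for }\gamma\notin S,\qquad p_\gamma+|dp_\gamma|\le C/|S|.\tag{2.4}$$

Let $\Sigma$ be a Hermitian space of dimension $\operatorname{rank}E$. An *$\eta$-frame* is a Lipschitz bundle map $\Phi:\tilde B_{10}\times\Sigma\to E$ such that $|\Phi|\le1$, $\|\nabla\Phi\|_{2,10}\le\eta$, and $\Phi$ is unitary outside a set of normalized measure at most $\eta^2$. It has *holonomy* $h:S\to\mathrm U(\Sigma)$ if
$$\|\gamma_*\Phi-\Phi h(\gamma)\|_{2,2}\le\eta\qquad(\gamma\in S).$$
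Define
$$v(\sigma)=\operatorname{mean}_{\tilde B_{10}}\Phi^*\sigma\in\Sigma,\qquad q(v)^2=\frac1{|S|}\sum_{\gamma\in S}|h(\gamma)v-v|^2 .$$

**Lemma 2.1.** *Let $\Phi$ be an $\eta$-frame with $\eta\le\eta_0(m)$, and put $v=v(\sigma)$.*

*(a) If $v=0$, then $\|\sigma\|_B\le C\rho\|\nabla\sigma\|_{B^*}$.*

*(b) Suppose that $\Phi$ has holonomy $h$, and that $v'\in\Sigma$ and $\kappa\ge1$ satisfy*
$$|v'|\le|v|,\qquad q(v')\le\eta|v|,\qquad |v-v'|\le\kappa\max_{\gamma\in S}|h(\gamma)v-v|.$$
*Then $\sigma$ is $(C\kappa,\eta)$-split at $(x,\rho)$.*

*Proof.* Put $\mathcal E=\|\nabla\sigma\|_{2,10}+\eta\|\sigma\|_{2,10}$, and note that $|v|\le\|\sigma\|_{2,10}$. Cauchy–Schwarz gives $\|d(\Phi^*\sigma)\|_{1,10}\le C\mathcal E$ and $\|\sigma-\Phi\Phi^*\sigma\|_{1,10}\le\mathcal E$. By (2.1),
$$\|\sigma-\Phi v\|_{1,10}\le C\mathcal E.\tag{2.5}$$
If $v=0$, then (2.2) gives $\|\sigma\|_{2,10}\le C\mathcal E$. Absorbing the term $C\eta\|\sigma\|_{2,10}$ and using (2.3) proves (a).

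For (b), let $\gamma\in S$. Since $\sigma$ is invariant and $\gamma^{-1}\tilde B_2\subset\tilde B_{10}$, (2.5) also gives $\|\sigma-(\gamma_*\Phi)v\|_{1,2}\le C\mathcal E$. Hence $\|\Phi(h(\gamma)v-v)\|_{1,2}\le C\mathcal E$. For small $\eta_0$, the map $\Phi$ is unitary on at least half of $\tilde B_2$. Therefore $|h(\gamma)v-v|\le C\mathcal E$, and so $|v-v'|\le C\kappa\mathcal E$.

The section $u=\sum_\gamma p_\gamma(\gamma_*\Phi)v'$ is $\Gamma$-invariant. On $\tilde B_2$,
$$u-\Phi v'=\sum p_\gamma(\gamma_*\Phi-\Phi)v',\qquad 
\nabla u=\sum dp_\gamma\otimes(\gamma_*\Phi-\Phi)v'+\sum p_\gamma(\gamma_*\nabla\Phi)v'.$$
By (2.4),
$$\|u-\Phi v'\|_{2,2}+\|\nabla u\|_{2,2}\le C\big(q(v')+\eta|v'|\big)\le C\eta\|\sigma\|_{2,10}.$$
Together with (2.5), this gives $\|\sigma-u\|_{1,2}\le C\kappa\mathcal E$. By (2.2), $\|\sigma-u\|_{2,2}\le C\kappa\mathcal E$. Now apply (2.3). ∎

## 3. The weighted estimate

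For a vector field $Y$, put $\mathcal A_Y\sigma=Y\cdot D\sigma+\nabla_Y\sigma$. Then $|\mathcal A_Y\sigma|\le C|Y||\nabla\sigma|$.

Let $\psi$ be a real Lipschitz function, and let $\sigma,\tau$ be compactly supported Lipschitz sections. The integrated Weitzenböck formula for the pair $\sigma,\psi\tau$ gives
$$\int\psi\big(\langle D\sigma,D\tau\rangle-\langle\nabla\sigma,\nabla\tau\rangle-\langle K^E\sigma,\tau\rangle\big)=\int\langle\mathcal A_{\nabla\psi}\sigma,\tau\rangle.\tag{3.1}$$
The left side is Hermitian, so $\mathcal A_{\nabla\psi}$ is symmetric.

**Lemma 3.1.** *Let $0<\delta\le1$ and $w=\delta/\rho$, and let $\sigma$ be $(\kappa,\delta^2)$-split at $(x,\rho)$. If $\Psi$ is real and Lipschitz on $B$, and $\nabla\Psi$ has compact support in $B$, then*
$$\Big|\int_B\langle\mathcal A_{\nabla\Psi}\sigma,\sigma\rangle\Big|\le C\kappa\rho\,\|\nabla\Psi\|_\infty\int_{B^*}\big(|\nabla\sigma|^2+w^2|\sigma|^2\big).$$

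*Proof.* Write $\mathcal A=\mathcal A_{\nabla\Psi}$. Cutting off $\sigma$ and $u$ away from $\operatorname{supp}\nabla\Psi$ and using symmetry, we get
$$(\mathcal A\sigma,\sigma)=(\mathcal A\sigma,\sigma-u)+(\sigma,\mathcal Au).$$
With norms taken on $B^*$, the modulus of the right side is at most
$$C\kappa\|\nabla\Psi\|_\infty\big(\rho\|\nabla\sigma\|^2+\delta^2\|\nabla\sigma\|\|\sigma\|+\delta^2\rho^{-1}\|\sigma\|^2\big).$$
Since $\delta=\rho w$, the claim follows. ∎

**Lemma 3.2.** *On an open set, let $t$ be Lipschitz with $|\nabla t|=1$ almost everywhere. Let $w>0$ be a locally Lipschitz function of $t$ with $|w'|\le w^2/2$, and suppose that $\operatorname{div}\nabla t\le w/2$ as distributions. Put $\psi=\exp(-2\int^tw)$. Then every compactly supported real Lipschitz function $F$ satisfies*
$$\int w^2\psi F^2\le4\int\psi|\nabla F|^2.$$

*Proof.* Testing the distributional inequality with $w\psi F^2$ gives
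$$\int(w'-2w^2)\psi F^2+2\int w\psi F\langle\nabla t,\nabla F\rangle\ge-\frac12\int w^2\psi F^2.$$
Thus $\int w^2\psi F^2\le2\int w\psi|F||\nabla F|$. Apply Cauchy–Schwarz. ∎

Let $t$, $U$ and $N_s$ be as before Theorem 2. Each $U$ contains a ray $c$ with $t(c(s))=s$.

**Proposition 3.3.** *For each $\kappa\ge1$ there is $\delta=\delta(m,\kappa)>0$ with the following property. Suppose that for each $U$ there is a positive function $\rho$, which is $\delta^2$-Lipschitz for large arguments, such that for all large $s$:*

1. *$\operatorname{diam}N_s\le\rho(s)/2$;*
2. *$R:=\delta^{-2}\rho(s)<s$, and for $y\in N_s$ we have $K^E_y\ge-R^{-2}$ and $\operatorname{Ric}\ge-(m-1)R^{-2}$ on $B(y,R)$;*
3. *every smooth section is $(\kappa,\delta^2)$-split at $(c(s),\rho(s))$.*

*Then $D$ is non-parabolic at infinity.*

*Proof.* Fix $U$ and a large $t_0$. Put $w=\delta/\rho(t)$. Let $\psi=\exp(-2\int_{t_0}^tw)$ for $t\ge t_0$, and $\psi=1$ for $t\le t_0$. Let $\sigma\in C_c^\infty(U\cap\{t>t_0\},E)$ and put $I=\int\psi|\nabla\sigma|^2$.

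For $y\in N_s$, take the point $z$ at distance $R/2$ from $y$ on a shortest geodesic to $M_0$. Then $t(z)+d(z,\cdot)$ is an upper barrier for $t$ at $y$. Laplacian comparison gives $\operatorname{div}\nabla t\le C/R=C\delta w$ in the barrier sense, hence as distributions. Also $|w'|\le\delta w^2$. For small $\delta$, Lemma 3.2 with $F=|\sigma|$ gives
$$\int w^2\psi|\sigma|^2\le4I.\tag{3.2}$$

Put $\rho_j=\rho(t_j)$, $t_{j+1}=t_j+\rho_j/4$ and $B_j=B(c(t_j),\rho_j)$. Let $(\chi_j)$ be the piecewise linear partition of unity on $[t_0,\infty)$ with nodes $t_j$. Choose functions $\Psi_j$ of $t$ with $\Psi_j'=\chi_j\psi'$, so that $\nabla\psi=\sum_j\nabla\Psi_j$.

By condition 1, $\nabla\Psi_j$ has compact support in $B_j$. On $B_j^*$, both $w$ and $\psi$ vary by a bounded factor, so $\rho_j\|\nabla\Psi_j\|_\infty\le C\delta\inf_{B_j^*}\psi$. The balls $B_j^*$ have bounded overlap, because $|t-t_j|\le10\rho_j$ on $B_j^*$. Summing Lemma 3.1 over $j$ gives
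$$\Big|\int\langle\mathcal A_{\nabla\psi}\sigma,\sigma\rangle\Big|\le C\kappa\delta\int_{\bigcup B_j^*}\psi\big(|\nabla\sigma|^2+w^2|\sigma|^2\big).\tag{3.3}$$
Since $K^E\ge-\delta^2w^2$, formulas (3.1)–(3.3) yield, for small $\delta$,
$$\int|D\sigma|^2\ge\int\psi|D\sigma|^2\ge(1-C\kappa\delta-4\delta^2)I\ge\frac18\int w^2\psi|\sigma|^2.$$
The function $w^2\psi$ is positive and continuous, and there are finitely many $U$. This proves the proposition. ∎

## 4. Proof of Theorem 3

We use the standard fact that the holonomy around the boundary of a piecewise $C^1$ disc differs from the identity by at most the integral of $|R^E|$ over the disc. The next construction is the flat connection at infinity of [BB] and [BBC, §7].

**Lemma 4.1.** *Under the hypotheses of Theorem 3(a), let $X$ be the universal cover of an end, with deck group $\Gamma$. There are a locally Lipschitz unitary trivialization $\Phi:X\times\Sigma\to E$ and a representation $h:\Gamma\to\mathrm U(\Sigma)$ with*
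$$\gamma_*\Phi=\Phi h(\gamma),\qquad |\nabla\Phi|\le\frac{C_1}{\varphi(t)}\int_t^\infty\varphi\Lambda.$$

*Proof.* Let $\alpha$ be a path in $X$ and let $T$ be large. Let $P_T(\alpha)$ be parallel transport along the following path: go radially from the initial point of $\alpha$ to level $T$, follow the radial projection of $\alpha$, and return radially to the endpoint of $\alpha$.

Radial projection from level $t$ to level $s\ge t$ multiplies lengths by at most $C_1\varphi(s)/\varphi(t)$. Apply the holonomy estimate to the surface swept out by $\alpha$. It shows that $P_T(\alpha)$ has a limit $P_\infty(\alpha)$, and that this limit differs from ordinary parallel transport along $\alpha$ by at most
$$\int_\alpha\Big(\frac{C_1}{\varphi(t)}\int_t^\infty\varphi\Lambda\Big).$$

Two paths with the same endpoints bound a disc, whose projection to level $T$ has area $O(\varphi(T)^2)$. Since $\varphi^2\Lambda\to0$, the map $P_\infty(\alpha)$ depends only on the endpoints. It is compatible with concatenation and with $\Gamma$. Let $\Sigma$ be the fibre at a base point, and let $\Phi(y)$ be $P_\infty$ from the base point to $y$. ∎

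*Proof of (a).* Fix an end, a radial ray $c$ with a lift $\tilde c$, and a finite generating set $S_0$ of $\Gamma$. Put $\rho=L\varphi$, with $L$ so large that, for all $s$, we have $\operatorname{diam}N_s\le\rho(s)/2$ and each element of $S_0$ moves $\tilde c(s)$ by at most $\rho(s)$.

For $v\in\Sigma$, let $v'$ be its orthogonal projection to the $h$-invariant vectors. Then $q(v')=0$. By finite-dimensionality there is $\kappa_0\ge1$ with
$$|v-v'|\le\kappa_0\max_{\gamma\in S_0}|h(\gamma)v-v|\qquad(v\in\Sigma).$$
Take one $\kappa_0$ for all ends, and let $\delta$ be the constant of Proposition 3.3 for $\kappa=C\kappa_0$.

Since $\varphi'\to0$, the function $\rho$ is eventually $\delta^2$-Lipschitz and $\rho(s)=o(s)$. Moreover, $\varphi(t)/\varphi(s)\to1$ uniformly for $|t-s|\le\delta^{-2}\rho(s)$.

The identity $[R^E(Y_1,Y_2),Y_3\cdot]=(R(Y_1,Y_2)Y_3)\cdot$ shows that the Riemann tensor is bounded by $2|R^E|$. Hence $\operatorname{Ric}$ and $K^E$ are $o(\rho^{-2})$, which gives condition 2 of the proposition.

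By Lemma 4.1, $\rho|\nabla\Phi|\to0$. So for large $s$, the map $\Phi$ is a $\delta^2$-frame with holonomy $h$ at $(c(s),\rho(s))$. Lemma 2.1(b) gives condition 3. ∎

*Proof of (b).* This is a version of the lowest Landau level construction. Modify $\varphi$ and $\Lambda_0$ near $0$ and extend them to smooth even functions on $\mathbb R$. Put $\alpha(t)=\int_0^t\varphi\Lambda_0$.

Choose Euclidean coordinates $\theta_1,\dots,\theta_{m-1}$ such that $e^{i\xi\theta_1}$ is well defined on $\mathbb T$ for infinitely many $\xi\in\mathbb R$. On $\mathbb R\times\mathbb T$, twist the spinor bundle of the trivial spin structure by the connection $d-i\alpha\,d\theta_1$. Its curvature has norm $\alpha'/\varphi=\Lambda_0$, and
$$D=e_0\Big(\partial_t+\frac{(m-1)\varphi'}{2\varphi}\Big)+\frac1\varphi\Big(\sum_je_j\partial_{\theta_j}-i\alpha e_1\Big).$$
Choose a constant spinor $z\neq0$ with $ie_0e_1z=z$. The linearly independent sections
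$$\sigma_\xi=\varphi^{-(m-1)/2}\exp\Big(i\xi\theta_1+\int_0^t\frac{\xi-\alpha}{\varphi}\Big)z$$
solve $D\sigma_\xi=0$. We have $\alpha\to\pm\infty$ as $t\to\pm\infty$, and $\varphi=o(|t|)$. So the exponential factor is $O(1/|t|)$, and $\sigma_\xi\in L^2$.

The $L^2$-kernel is thus infinite-dimensional, so the non-parabolicity estimate fails on at least one of the two ends. Pullback by $(t,\theta)\mapsto(-t,-\theta)$ anticommutes with $D$ and exchanges the ends. Hence the estimate fails on both. ∎

## 5. Proof of Theorem 1

In this section, $C$ depends only on $m$ and $a$. The constants $C_\delta$ may also depend on a small number $\delta$, which is fixed at the end in terms of $m$ and $a$. Put
$$k=\operatorname{rank}E,\quad \lambda=1+\Lambda+\|V\|_\infty^2,\quad r=\frac{\delta}{\sqrt\lambda},\quad \rho=\frac{a\delta^2}{2\lambda},\quad w=\frac\delta\rho\ge\frac\lambda\delta.$$
We prove a weighted estimate for all sections that satisfy at most $C_\delta k\lambda^{m/2}\operatorname{vol}(M)$ linear conditions.

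### Step 1. The thin parts

We use the thick–thin decomposition [BGS, Eb]. Choose $\mu=\mu(m)\le1$ with $2\mu$ below the Margulis constant. Let $P$ be the closure of a component of $\{\operatorname{inj}<\mu/2\}$. Then $P=\Gamma\backslash\{d_\Gamma\le\mu\}$, where $d_\Gamma(y)=\min_{\gamma\in\Gamma\setminus1}d(y,\gamma y)$ on the universal cover $\tilde M$. There are two cases.

* *Cusp:* $\Gamma$ is parabolic and preserves a Busemann function $f$, which decreases into the cusp.
* *Tube:* $\Gamma$ is infinite cyclic with an axis, and $f$ is the distance to the axis.

The larger sets $\Gamma\backslash\{d_\Gamma<2\mu\}$ embed disjointly in $M$. The function $f$ is convex. Each of its downward gradient lines crosses $\partial P$ exactly once and then stays in $P$. The boundary $\partial P$ is compact, and it is connected because $m\ge3$.

We work in $\Gamma\backslash\tilde M$. Let $\pi_\tau$ be the map induced by nearest-point projection onto $\{f\le\tau\}$, with $\tau\ge0$ for tubes. It is $1$-Lipschitz. By Jacobi field comparison (see [HI] for horospheres), its local Lipschitz constant satisfies
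$$|d\pi_\tau|\le2e^{-a(f-\tau)}.\tag{5.1}$$

Choose a maximal $\mu/4$-separated set $z_1,\dots,z_n$ in $\partial P$, where $n=n_P$. The balls $B(z_i,\mu/8)$, for all $i$ and $P$, are embedded and disjoint in $M$. Hence
$$\sum_Pn_P\le C\operatorname{vol}(M).\tag{5.2}$$

The balls $B(z_i,\mu/4)$ cover the connected set $\partial P$. So any two points of $\partial P$ are joined by a path of length at most $Cn$ that stays within distance $1$ of $\partial P$. Put $f_*=\min_{\partial P}f$. Then $\max_Pf\le f_*+Cn$. By (5.1), for $\tau\le f_*$ the level set $\{f=\tau\}=\pi_\tau(\partial P)$ has diameter at most $Cne^{-a(f_*-\tau)}$.

We can therefore choose $f_0\in(\rho/4)\mathbb Z$ with
$$2\le f_*-f_0\le C\log(Cn/\rho)\tag{5.3}$$
such that every level set $\{f=\tau\}$ with $\tau\le f_0+2$ has diameter at most $\rho/2$.

Call $P$ *deep* if it is a cusp, or a tube with $f_0>0$. On each deep $P$, put $t=f_0-f$. Define $\psi=e^{-2wt}$ on the sets $\{t\ge0\}$, and $\psi=1$ on the rest of $M$. Let $M'$ be the complement in $M$ of the sets $\{t>-1\}$.

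### Step 2. Covering $M'$

**Claim.** *Every $r$-separated subset of $M'$ has at most $C_\delta\lambda^{m/2}\operatorname{vol}(M)$ points.*

By doubling, it suffices to cover $M'$ by that many balls of radius $5r$. The thick part needs at most $Cr^{-m}\operatorname{vol}(M)$ balls.

Fix $P$. Each sphere $\partial B(z_i,\mu/4)$ contains an $r$-dense curve of length at most $Cr^{2-m}$. Join these curves into one unit-speed path $\alpha$ of length at most $Cnr^{2-m}$.

Let $y\in P\cap M'$. Follow an outward gradient line from $y$ to $\partial P$, and then further, to a point $z$ of one of these spheres. Choose $z'$ on $\alpha$ within distance $r$ of $z$. Choose $\tau\in r\mathbb Z$ with $f(y)-2r<\tau\le f(y)-r$; in a tube, replace $\tau$ by $0$ if it is negative. Then $f(z')\ge\tau$ and $d(y,\pi_\tau z')\le3r$.

It is therefore enough to cover the sets $Y_\tau=\pi_\tau(\alpha\cap\{f\ge\tau\})$ by balls of radius $r$. By (5.3), at most $C_\delta(n+\log\lambda)/r$ values of $\tau$ occur.

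Put
$$J_\tau=\int_{\{f\circ\alpha>\tau-1\}}e^{-a(f(\alpha(s))-\tau)}\,ds.$$
Consider the component intervals of $\{f\circ\alpha>\tau-1\}$ that meet $\{f\circ\alpha\ge\tau\}$. Unless it is the whole parameter interval, such a component contains a set of measure at least $1$ on which $\tau-1<f\circ\alpha\le\tau$. So there are at most $1+J_\tau$ of them. By (5.1), their projections under $\pi_\tau$ have total length at most $2J_\tau$.

Thus $Y_\tau$ is covered by $1+CJ_\tau/r$ balls of radius $r$. Summing a geometric series gives $\sum_{\tau\in r\mathbb Z}J_\tau\le C\operatorname{length}(\alpha)/r$. The number of balls needed for $P\cap M'$ is therefore at most
$$C_\delta(n+\log\lambda)/r+Cnr^{-m}\le C_\delta n\lambda^{m/2}.$$
The claim follows from (5.2).

### Step 3. Holonomy in a deep part

Let $P$ be deep, and let $X=\{t>-2\}\subset\tilde M$. On $X$ there is a unitary trivialization $\Phi$ with
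$$|\nabla\Phi|\le2\Lambda/a,\qquad \gamma_*\Phi=\Phi h(\gamma),$$
where $h$ is a representation of $\Gamma$. For a cusp this is Lemma 4.1. For a tube, transport a frame along the axis and then radially. By (5.1), the ruled surface between a curve and the axis has area at most $2/a$ times the length of the curve, which gives the bound on $\nabla\Phi$.

Put $t_j=j\rho/4$ for all integers $j$ with $t_j\ge-1-\rho$, and with $t_j\le f_0$ in a tube. Let $\tilde x_j$ be the point at level $t=t_j$ on one fixed gradient line in $X$, and let $x_j$ be its image in $M$. The slab $\{|t-t_j|\le\rho/4\}$ is a compact subset of $B_j=B(x_j,\rho)$.

At each $(x_j,\rho)$, the map $\Phi$ is a $\delta^2$-frame with holonomy $h$. Write $S_j$, $v_j$ and $q_j$ for the objects of Section 2. Let $\theta_1(j)\le\dots\le\theta_k(j)$ be the square roots of the eigenvalues of the Hermitian form $q_j^2$.

The representation $h$ can be arbitrarily close to the trivial one, so these numbers have no uniform gap. Instead we show that they grow exponentially with depth.

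**Lemma 5.1.** *There is $\theta_*=\theta_*(m)\in(0,1)$ such that, if $\theta_l(j)\le\theta_*$ and $0\le i\le j-12$, then*
$$\theta_l(i)\le Ce^{-a(t_j-t_i)}\theta_l(j).$$

*Proof.* Put $\theta=\theta_l(j)$, and let $v$ lie in an $l$-dimensional subspace on which $q_j(v)\le\theta|v|$. Using the functions $p_\gamma$ belonging to $\tilde x_j$, define
$$F_v=\sum_\gamma p_\gamma\,h(\gamma)v\qquad\text{on }\Gamma B(\tilde x_j,2\rho).$$
This domain contains the whole level set $\{t=t_j\}$ of $X$, and $F_v(\gamma y)=h(\gamma)F_v(y)$. By (2.4),
$$|F_v-v|+\rho|dF_v|\le C(m)\theta|v|\qquad\text{on }B(\tilde x_j,2\rho).$$
By equivariance, the bound on $dF_v$ holds on the whole domain. If $\theta_*$ is small, the linear map $v\mapsto\hat v=F_v(\tilde x_j)$ satisfies $|\hat v|\ge|v|/2$.

Let $\gamma\in S_i$. The geodesic from $\tilde x_i$ to $\gamma\tilde x_i$ has length at most $6\rho$, and along it $t\le t_i+3\rho\le t_j$. By (5.1), its projection to $\{t=t_j\}$ joins $\tilde x_j$ to $\gamma\tilde x_j$ and has length at most $C\rho e^{-a(t_j-t_i)}$. Hence
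$$|h(\gamma)\hat v-\hat v|=|F_v(\gamma\tilde x_j)-F_v(\tilde x_j)|\le Ce^{-a(t_j-t_i)}\theta|\hat v|.$$
The min–max principle proves the lemma. ∎

Fix $l$. If $\theta_l(i)$ and $\theta_l(j)$ both lie in $(\delta^2,\theta_*]$, with $i,j\ge0$, then the lemma gives $|i-j|\le C_\delta/\rho$. Therefore
$$\#\{(j,l):j\ge0,\ \delta^2<\theta_l(j)\le\theta_*\}\le C_\delta k\lambda.\tag{5.4}$$

### Step 4. The linear conditions

Choose a maximal $r$-separated set in $M'$. For each of its points $y$, radial parallel transport in $\tilde M$ gives a $C\delta^2$-frame at $(y,r)$, since $\Lambda r^2\le\delta^2$. Impose the following conditions on $\sigma\in C_c^\infty(M,E)$.

* **(C1)** $v(\sigma)=0$ at each of these pairs $(y,r)$.
* **(C2)** In each deep part, $v_j(\sigma)=0$ whenever $|t_j|\le1+\rho$.
* **(C3)** In each deep part and for each $j\ge0$, the vector $v_j(\sigma)$ is orthogonal to the eigenvectors of $q_j^2$ with $\theta_l(j)\in(\delta^2,\theta_*]$.

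By Step 2, (5.2) and (5.4), these are at most $C_\delta k\lambda^{m/2}\operatorname{vol}(M)$ linear conditions. Each is given by a functional that is continuous on $L^2_{\rm loc}$.

Suppose that $\sigma$ satisfies them, and put $I=\int_M\psi|\nabla\sigma|^2$. We have $\psi=1$ on the $10r$-neighbourhood of $M'$, and $\psi$ varies by a bounded factor on each $B_j^*$. So Lemma 2.1(a) and bounded overlap give
$$\int_{M'}|\sigma|^2\le Cr^2I,\qquad \int_{\{|t|\le1\}}\psi|\sigma|^2\le C\rho^2I.$$

Since $f$ is convex, $\operatorname{div}\nabla t\le0$ as distributions, including across the core of a tube. Apply Lemma 3.2 to $F=\min(1,\max(t,0))\,|\sigma|$ and use the two bounds above. This gives
$$w^2\int_{\{t\ge-1\}}\psi|\sigma|^2\le CI,\qquad\text{and hence}\qquad\lambda\int_M\psi|\sigma|^2\le C\delta^2I.\tag{5.5}$$

Let $j\ge0$ and $v=v_j(\sigma)$. Let $v'$ be the projection of $v$ to the eigenspaces with $\theta_l(j)\le\delta^2$. Then $q_j(v')\le\delta^2|v|$, and (C3) gives $|v-v'|\le q_j(v)/\theta_*$. By Lemma 2.1(b), $\sigma$ is $(C,\delta^2)$-split at $(x_j,\rho)$.

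Summing Lemma 3.1 exactly as in (3.3), and using (5.5), we obtain
$$\Big|\int\langle\mathcal A_{\nabla\psi}\sigma,\sigma\rangle\Big|\le C\delta I.$$
Since $|K^E|\le C\lambda$ and $|V|^2\le\lambda$, formulas (3.1) and (5.5) now give
$$\int\psi|D\sigma|^2\ge(1-C\delta)I,\qquad\int\psi|V\sigma|^2\le C\delta^2I.$$
These constants do not depend on $\delta$. Fix $\delta=\delta(m,a)$ small enough. Since $\psi\le1$, we conclude that
$$\|\psi^{1/2}\sigma\|_{L^2}\le C\|(D+V)\sigma\|_{L^2}.\tag{5.6}$$

### Step 5. Conclusion

Let $\ell_1,\dots,\ell_p$ be a basis of the span of the functionals in (C1)–(C3). Choose $\sigma_i\in C_c^\infty$ with $\ell_i(\sigma_j)=\delta_{ij}$. Applying (5.6) to $\sigma-\sum\ell_i(\sigma)\sigma_i$ shows that every $\sigma\in C_c^\infty$ satisfies
$$\|\psi^{1/2}\sigma\|_{L^2}\le C\|(D+V)\sigma\|_{L^2}+C'\sum_i|\ell_i(\sigma)|,\tag{5.7}$$
with $C'$ independent of $\sigma$.

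Let $\mathcal H$ be the space of $L^2_{\rm loc}$-limits of sequences $\tau_n\in C_c^\infty$ with $(D+V)\tau_n\to0$ in $L^2$. By (5.7) and Fatou's lemma, the map $(\ell_1,\dots,\ell_p)$ is injective on $\mathcal H$. Thus
$$\dim\mathcal H\le p\le Ck\lambda^{m/2}\operatorname{vol}(M).$$
The space $\mathcal H$ contains $\ker_{L^2}(D+V)$, because $D$ is essentially self-adjoint and $V$ is bounded. For $V=0$ it contains $\ker D_{\rm ext}$, because $C_c^\infty$ is dense in $W$. ∎

## 6. Proof of Theorem 2

We use equivariant Gromov–Hausdorff compactness [FY], the splitting and volume convergence theorems for Ricci limits [CC], and the following three results. All are local statements about balls with compact closure.

**(T1)** ([CC]; [CJN, Theorem 7.10 and its proof].) Suppose that $m$-manifolds $(X_i,\tilde x_i)$ converge to $(\mathbb R^m,0)$, with $\operatorname{Ric}\ge-o(1)$ on balls whose radii tend to infinity. Then there are harmonic maps $b_i:B(\tilde x_i,100)\to\mathbb R^m$ that converge uniformly to the identity and satisfy $|db_i|\le C(m)$. The mean values of $|\nabla^2b_i|^2$ and $|db_i\,db_i^*-\mathrm{Id}|$ tend to $0$. For large $i$, the map $b_i$ restricts to a diffeomorphism of $B(\tilde x_i,50)$ onto its image.

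**(T2)** ([KW, Theorem 1].) There are constants $\varepsilon_m,C_m>0$ with the following property. If $\operatorname{Ric}\ge-(m-1)$ on $B(x,1)$, then the image of $\pi_1B(x,\varepsilon_m)$ in $\pi_1B(x,1)$ has a nilpotent subgroup of index at most $C_m$ and step at most $m$.

**(T3)** ([NZ, Theorem 2.27 and Proposition 5.9].) There are constants $\delta_m,\nu_m>0$ with the following property. Suppose that $\operatorname{Ric}\ge-(m-1)$ on $B(x,4)$, and that $B(x,2)$ is $\delta_m$-close to $(-2,2)$ in the Gromov–Hausdorff sense. Then the image of $\pi_1B(x,\delta_m)$ in $\pi_1B(x,2)$ is virtually nilpotent of rank at most $m-1$. If the rank equals $m-1$, the unit ball about a lift of $x$ in the universal cover of $B(x,2)$ has volume at least $\nu_m$.

**Lemma 6.1.** *There is $\kappa=\kappa(m)$ with the following property. Let $0<\eta\le\eta_0$ and $L\ge L_0(m,\beta,\nu,\eta)$. If conditions 1–3 of Theorem 2 hold with $\varepsilon=L^{-2}$, then for all large $s$ every smooth section is $(\kappa,\eta)$-split at $(c(s),r(s)/L)$.*

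*Proof.* Take any sequence of such manifolds $M_i$ with $L_i\to\infty$, and points $x_i=c_i(s_i)$ such that the hypotheses hold for $s\ge s_i/2$. It suffices to prove the conclusion along a subsequence, with $\kappa$ depending only on $m$.

Rescale so that $r(s_i)=L_i$. The level sets at bounded distance from $x_i$ then have diameter at most $2/L_i$, so $(M_i,x_i)\to(\mathbb R,0)$. Let $X_i$ be the universal cover of $B(x_i,L_i)$, with deck group $\Gamma_i$. Along a subsequence,
$$(X_i,\tilde x_i,\Gamma_i)\to(Y,y,G),\qquad Y/G=\mathbb R.$$

*The limit $Y$ is Euclidean.* The lifts of the rays converge to a line, so $Y=\mathbb R\times Y_0$. The quotient map $Y\to\mathbb R$ is $1$-Lipschitz and restricts to the identity on this line. It is therefore the first coordinate. Hence $G$ acts trivially on $\mathbb R$ and transitively on $Y_0$, and $Y$ is homogeneous.

We now use the Cheeger–Gromoll argument. Write $Y=\mathbb R^l\times Y'$, where $Y'$ contains no line. The factor $Y'$ is homogeneous, hence compact. So $B(y,R)$ is covered by $O(R^l)$ unit balls. By condition 3, Bishop–Gromov and volume convergence, $Y$ has dimension $m$, and $B(y,R)$ has $m$-dimensional measure at least $cR^m$ for some $c>0$. Thus $l=m$ and $Y=\mathbb R^m$.

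*The rotational part of $G$ is finite.* Apply (T2) at scale $L_i$. For large $i$, the image group in (T2) contains all elements of $\Gamma_i$ that move $\tilde x_i$ by at most any given distance. The limit of the nilpotent subgroups is therefore a closed nilpotent subgroup $\mathcal N\subset G$ of index at most $C_m$. It has finitely many orbits on $Y_0=\mathbb R^{m-1}$, and these are closed, so it acts transitively.

We claim that $\mathcal N$ consists of translations. Let $W_0\subset\mathbb R^{m-1}$ be the subspace fixed by all its linear parts, and suppose that $W_0\ne\mathbb R^{m-1}$. The induced transitive nilpotent group on $\mathbb R^{m-1}/W_0$ has a nontrivial central element. This element has constant displacement, so it is a translation. Its translation vector, viewed in $W_0^\perp$, is nonzero and fixed by all linear parts. This is a contradiction.

Consequently the group $F\subset\mathrm O(m)$ of linear parts of $G$ has order at most $C_m$. Its preimage $\hat F$ in $\mathsf G$ has order at most $2C_m$.

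*Construction of a frame.* Take $b=b_i$ from (T1), and let $\Sigma$ be the representation space of $\beta$. For large $i$, the ball $\tilde B_{20}$ lies in a domain that $b$ maps diffeomorphically onto a Euclidean ball. On this simply connected domain,
$$e=db^*(db\,db^*)^{-1/2}$$
is an orthonormal frame. After a reflection of the coordinates if necessary, it lifts to the principal $\mathsf G$-bundle. The lift defines a unitary trivialization $\Phi^0$ of $E$. On the set where $|db\,db^*-\mathrm{Id}|\le1/2$, we have $|\nabla\Phi^0|\le C(m,\beta)|\nabla^2b|$.

Put $\Phi=\zeta(|db\,db^*-\mathrm{Id}|)\,\Phi^0$, where $\zeta$ is a Lipschitz cutoff with values in $[0,1]$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. By (T1), $\Phi$ is an $o(1)$-frame.

*Its holonomy.* Any sequence $\gamma=\gamma_i\in S$ subconverges to some $g\in G$, with linear part $A\in F$. The harmonic maps $b\circ\gamma-g\circ b$ tend uniformly to $0$ on $\tilde B_{10}$. By the Cheng–Yau gradient estimate, $db\circ d\gamma-A\,db\to0$ uniformly on $\tilde B_2$.

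Outside a subset of $\tilde B_2$ of measure $o(1)$, the frames $\gamma_*e$ and $eA$ are therefore $o(1)$-close. So the matrix function $Q_\gamma=\Phi^*\gamma_*\Phi$ is $o(1)$-close to the finite set $\beta(\hat F)$, outside a set of measure $o(1)$.

Also $\|dQ_\gamma\|_{2,2}=o(1)$. By (2.1), $Q_\gamma$ is $L^2$-close to a constant, and this constant must be close to an element $h(\gamma)\in\beta(\hat F)$. It follows that
$$\|\gamma_*\Phi-\Phi h(\gamma)\|_{2,2}=o(1).$$
The sequence $\gamma_i$ was arbitrary, so this holds uniformly in $\gamma\in S$. For large $i$, then, $\Phi$ is an $\eta$-frame with holonomy $h$.

*The splitting.* The elements $h(\gamma)$ generate a group $H$ of order at most $2C_m$. For $v\in\Sigma$, let $v'$ be the average of its $H$-orbit. Then $|v'|\le|v|$ and $q(v')=0$. Every element of $H$ is a word of length at most $|H|$ in the generators, so
$$|v-v'|\le2C_m\max_{\gamma\in S}|h(\gamma)v-v|.$$
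Lemma 2.1(b) now applies, with a constant depending only on $m$. ∎

*Proof of Theorem 2.* Take $\kappa$ from Lemma 6.1, and then $\delta$ from Proposition 3.3; we may assume $\delta^2\le\eta_0$. Choose
$$L\ge\max\{2,\ \delta^{-2},\ L_0(m,\beta,\nu,\delta^2)\},$$
and put $\varepsilon=L^{-2}$ and $\rho=r/L$. All hypotheses of Proposition 3.3 hold. This proves the first assertion.

Now suppose that an end has a neighbourhood $O\cong N\times(0,\infty)$, with $N$ closed and aspherical, and assume only conditions 1 and 2. Let $s$ be large and $x\in N_s$, and rescale so that $r(s)=4$. Since $r(s)\le s/2$, we have $B(x,4)\subset O$.

If $\varepsilon$ is small in terms of $m$, then (T3) applies at $x$, and $B(x,\delta_m)$ contains a neighbourhood of $N_s$. This neighbourhood contains a regular level set of a smooth approximation of $t$ that separates the two ends of $O$. That hypersurface represents the nonzero class in $H_{m-1}(O;\mathbb Z_2)$.

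It follows that the image of $\pi_1B(x,\delta_m)$ has finite index in $\pi_1N$. Otherwise the ball would lift to $N'\times(0,\infty)$ for a connected noncompact cover $N'$ of $N$, which is impossible because $H_{m-1}(N';\mathbb Z_2)=0$.

The virtually nilpotent group in (T3) thus maps onto a subgroup of finite index in $\pi_1N$. That subgroup is the fundamental group of a closed aspherical $(m-1)$-manifold, so it has rank $m-1$. Hence the rank in (T3) is maximal.

By (T3), conditions 1–3 hold with $r/2$ in place of $r$, with $2\varepsilon$ in place of $\varepsilon$, and with $\nu=2^{-m}\nu_m$. The second assertion now follows from the first. ∎
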